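# Separating Finite Ambiguity from Finite Unions of Unambiguous Context-Free Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study context-free languages of finite degree of ambiguity. Our main result is that such a language need not be a finite union of unambiguous ones: for every $k\ge 2$, some $k$-ambiguous linear language is not even a finite union of $(k-1)$-ambiguous context-free languages. A family of examples shows that the degree of ambiguity and the least number of unambiguous terms behave like the clique number and the chromatic number of a graph. It is undecidable whether a $2$-ambiguous grammar generates a finite union of unambiguous languages.

## 1 Introduction

A context-free grammar is *$k$-ambiguous* if it gives at most $k$ derivation trees to each word. A language is $k$-ambiguous if some $k$-ambiguous grammar generates it. For $k=1$ one says *unambiguous*. The easy way to obtain a $k$-ambiguous language is to take the union of $k$ unambiguous ones.

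The classical examples are obtained in this way. They include Parikh's inherently ambiguous language [13] and Maurer's languages of each finite degree [11]. There are also languages of infinite degree [2, 17], whose ambiguity may grow very slowly [20]. These are not finite unions of unambiguous languages, simply because any such union has finite degree.

The *decomposition problem* asks whether this is the only obstruction: is every finitely ambiguous context-free language a finite union of unambiguous ones? A stronger form asks whether $k$ terms suffice for a $k$-ambiguous language. To our recollection the question goes back to Eilenberg, although we could not confirm this attribution from a printed source. We know of no published answer to either form.

There are good reasons to expect a positive answer. Klimann, Lombardy, Mairesse and Prieur [10, §4] turn any finitely ambiguous weighted automaton into a finite union of unambiguous ones, and this is the first step of their decision procedures. Paul [14] follows the same route for tree automata. A $k$-valued transducer is a union of $k$ unambiguous ones, both in the classical model [18] and in the streaming model [4]. For pushdown automata, bounded nondeterminism characterizes the finite unions of deterministic languages [8].

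We show that the answer is negative. Consider the four languages
$$K_A=\{a^xb^{x+2z}c^z\},\quad K_B=\{a^xb^{x+3z}c^z\},\quad K_C=\{a^xb^{2x+z}c^z\},\quad K_D=\{a^xb^{3x+z}c^z\},$$
where $x,z\geq 1$. For every $k\geq 2$, the one-counter language
$$K_A^*\,(K_CK_D^+)^{k-1}K_C\,K_B^*$$
is $k$-ambiguous and is not a finite union of $(k-1)$-ambiguous context-free languages. Rearranging the blocks gives a linear language and a rational relation with the same property (Theorem 1). We determine all possible pairs formed by the degree of a language and its least number of unambiguous terms (Theorem 2). We also prove that the existence of a decomposition is undecidable, and that the number of terms has no computable bound when a decomposition exists (Theorem 3).

The method resembles the second step of [10], the *victorious coordinates*, whose name we adopt. There, several max-plus automata compete on the same word. Their maximum is unambiguous exactly when, along each successful path, one competitor wins on all the circuits. The condition is necessary because circuits can be iterated independently. Here the competitors are systems of linear equations, and paths become derivation trees. The same dominance property holds, and it colours the competitors by the terms of any given decomposition. We then choose competitors that cannot be coloured.

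Several ingredients are borrowed. The shape of circuits in a bounded language is due to Ginsburg and Spanier [5]. Pumping several trees up to a common word is the classical way to prove inherent ambiguity [6, 12, 13]. Wich [19] uses inherently ambiguous blocks to make the ambiguity of a given grammar inherent. The graphs of §3.2 are variants of the shift graphs of Erdős and Hajnal [3]. The only substantial results that we use without proof are the theorems of Ramsey, Post and Hooper, which are stated where they are needed.

## 2 Preliminaries

### 2.1 Grammars and circuits

We write $\mathbb N_+$ for the set of positive integers and $\widetilde w$ for the mirror image of a word $w$. Grammars are context-free and may have $\varepsilon$-rules and chain rules. A grammar is *linear* if each right-hand side contains at most one nonterminal. A *tree* is a derivation tree from the axiom to a terminal word, which is its *yield*.

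A *circuit* at a nonterminal $Z$ is a partial derivation tree for a derivation $Z\Rightarrow^+wZw'$, where $w$ and $w'$ are terminal words. Its *weight* is the vector that counts the occurrences of each letter in $ww'$.

The circuit is *attached* to a tree $t$ if $Z$ occurs in $t$. It can then be inserted into $t$ at a node labelled $Z$, and the new tree still contains every nonterminal of $t$. Hence the circuits attached to $t$ can be inserted independently, each one any number of times.

### 2.2 Ambiguity and unions

Let $L$ be a nonempty context-free language. Its *degree* $\deg(L)$ is the least $k$ such that $L$ is $k$-ambiguous. Its *union number* $\operatorname{un}(L)$ is the least $m$ such that $L$ is a union of $m$ unambiguous context-free languages, not necessarily disjoint. Either number is $\infty$ if there is no such integer. Clearly,
$$\deg(L)\leq \operatorname{un}(L),\qquad \deg(L)=1\iff \operatorname{un}(L)=1.\tag{1}$$

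We denote by $\mathrm{Amb}_k$ the class of $k$-ambiguous languages, and by $\mathrm{FU}_k$ the class of their finite unions. The class of finitely ambiguous languages is $\mathrm{FAmb}=\bigcup_k\mathrm{Amb}_k=\bigcup_k\mathrm{FU}_k$.

### 2.3 Segment model

Let $\Lambda=\{A,B,C,D\}$ be an alphabet of *types*. Each type $X$ has two coefficients:

| $X$ | $A$ | $B$ | $C$ | $D$ |
|---|---|---|---|---|
| $(\alpha_X,\gamma_X)$ | $(1,2)$ | $(1,3)$ | $(2,1)$ | $(3,1)$ |

Thus $K_X$ consists of the *segments* $a^xb^yc^z$ with $x,z\geq1$ and $y=\alpha_Xx+\gamma_Xz$.

A vector of $\mathbb Q^{3N}$ is written $v=(x_j,y_j,z_j)_{1\le j\le N}$. For $u=u_1\cdots u_N\in\Lambda^N$, set
$$E_u=\{v\in\mathbb Q^{3N}\mid y_j=\alpha_{u_j}x_j+\gamma_{u_j}z_j\text{ for all }j\},\qquad V_u=E_u\cap\mathbb N_+^{3N}.$$
The $x_j$ and the $z_j$ are the *free entries* of $v$. A vector of $E_u$ is determined by its free entries.

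For $R\subseteq\Lambda^+$, let $V(R)=\bigcup_{u\in R}V_u$. We write these vectors as words in two ways:
$$L(R)=\{a^{x_1}b^{y_1}c^{z_1}\cdots a^{x_N}b^{y_N}c^{z_N}\mid v\in V(R)\},$$
$$L'(R)=\{a^{x_1}c^{z_1}\cdots a^{x_N}c^{z_N}\,\#b^{y_N}\cdots\#b^{y_1}\mid v\in V(R)\}.$$
In both cases the word determines $N$ and $v$.

Two words $u,u'\in\Lambda^+$ are *compatible* if they have the same length and there is no position $j$ at which $\{u_j,u'_j\}$ equals $\{A,B\}$ or $\{C,D\}$. We view any $R\subseteq\Lambda^+$ as a graph, in which distinct compatible words are adjacent. The clique number and the chromatic number of a graph are denoted by $\omega$ and $\chi$.

**Lemma 1.**

*i) A nonempty set $U\subseteq\Lambda^N$ is a clique if and only if $\bigcap_{u\in U}V_u\neq\varnothing$.*

*ii) If $v\in V_u$ satisfies $z_j=3x_j$ for all $j$, then $v$ belongs to no $E_{u'}$ with $u'\neq u$.*

*iii) If a vector of $E_u\cap\mathbb N^{3N}$ has at most two nonzero entries, then it has at most one nonzero free entry.*

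**Proof.** *i)* The positions can be treated separately. The equations of $A$ and $B$ have no common positive solution, and neither do those of $C$ and $D$. So a common point forces $U$ to be a clique.

Conversely, at each position a clique uses at most one type of $\{A,B\}$ and at most one type of $\{C,D\}$. Common solutions $(x,y,z)$ are $(1,3,1)$ for $A,C$; $(1,5,2)$ for $A,D$; $(2,5,1)$ for $B,C$; and $(1,4,1)$ for $B,D$.

*ii)* When $z=3x$, the four types give $y=7x$, $10x$, $5x$ and $6x$. These values are distinct.

*iii)* If $x_j$ or $z_j$ is positive, so is $y_j$. Two nonzero free entries therefore force a third nonzero entry. ∎

### 2.4 Frames

A *frame* is a map $f$ from $\mathbb N_+^n$ to words, of the form
$$f(v)=w_0\,a_1^{v_{\pi(1)}}w_1\cdots a_n^{v_{\pi(n)}}w_n.$$
Here the $a_i$ are letters, the $w_i$ are fixed words, and $\pi$ is a permutation.

A language $L$ *displays* a set $R\subseteq\Lambda^N$ if $f^{-1}(L)=V(R)$ for some frame $f$ on $\mathbb N_+^{3N}$. For instance, for any $R\subseteq\Lambda^+$ and $N\geq1$, both $L(R)$ and $L'(R)$ display $R\cap\Lambda^N$.

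Let $d_1,\dots,d_n$ be distinct letters. A *vector grammar* is a grammar whose language is contained in $d_{\pi(1)}^+\cdots d_{\pi(n)}^+$ for some permutation $\pi$. We identify its yields with the vectors of $\mathbb N_+^n$ that count their letters.

**Lemma 2.**

*i) If $L$ is $h$-ambiguous and $f$ is a frame, then $f^{-1}(L)$ is generated by an $h$-ambiguous vector grammar.*

*ii) In a vector grammar, the weight of a circuit attached to a tree has at most two nonzero entries.*

**Proof.** *i)* Take the automaton that consists of a path labelled $w_0a_1w_1\cdots a_nw_n$, with a loop labelled $a_i$ just after each displayed letter $a_i$. Give the output $d_{\pi(i)}$ to that loop and to the transition reading that letter. Give the output $\varepsilon$ to all other transitions. Each $v\in\mathbb N_+^n$ is the output of exactly one successful path, and this path reads $f(v)$.

Let $G$ be an $h$-ambiguous grammar for $L$. Apply the triple construction [1] to $G$ and this automaton. The trees of the resulting grammar correspond bijectively to the pairs formed by a tree of $G$ and a successful path reading its yield. Now replace each terminal by the output of the transition that reads it. The trees with yield $v$ then correspond bijectively to the trees of $G$ with yield $f(v)$.

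*ii)* Insert the circuit $Z\Rightarrow^+wZw'$ twice at the same node. Then $ww$ and $w'w'$ are factors of a word of $d_{\pi(1)}^+\cdots d_{\pi(n)}^+$. So each of $w$ and $w'$ is a power of a single letter. ∎

## 3 Hierarchy of Languages

Our examples establish the following chain, where $\mathrm{CF}$ is the class of all context-free languages:
$$\mathrm{Amb}_1\subsetneq\mathrm{FU}_1\subsetneq\mathrm{FU}_2\subsetneq\mathrm{FU}_3\subsetneq\cdots\subsetneq\mathrm{FAmb}\subsetneq\mathrm{CF}.$$
The first and last inclusions are known to be strict [13, 17]. A positive answer to the decomposition problem would make all the others equalities. This section gives the grammars and the combinatorial properties of the examples. The lower bounds will follow from Proposition 2.

### 3.1 Languages defined by a rational set of types

**Proposition 1.** *Let $R\subseteq\Lambda^+$ be rational, with $\omega(R)\leq k$. Then $L(R)$ has a $k$-ambiguous grammar and a $k$-ambiguous one-counter automaton, and $L'(R)$ has a $k$-ambiguous linear grammar.*

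**Proof.** Fix a deterministic automaton for $R$. Both grammars have a nonterminal $S_q$ for each state $q$, and the rule $S_q\to\varepsilon$ for each final state. The axiom corresponds to the initial state.

Let $\tau=(q,X,q')$ be a transition, and write $\alpha=\alpha_X$ and $\gamma=\gamma_X$. For $L(R)$, add the rules
$$S_q\to Y_\tau Z_\tau S_{q'},\qquad Y_\tau\to aY_\tau b^\alpha\mid ab^\alpha,\qquad Z_\tau\to b^\gamma Z_\tau c\mid b^\gamma c.$$
For $L'(R)$, add the rules
$$S_q\to aY_\tau b^\alpha,\qquad Y_\tau\to aY_\tau b^\alpha\mid cZ_\tau b^\gamma,\qquad Z_\tau\to cZ_\tau b^\gamma\mid S_{q'}\#.\tag{2}$$
In both grammars, the trees of the word that represents $v$ correspond bijectively to the words $u\in R$ such that $v\in V_u$. These words form a clique by Lemma 1, so there are at most $k$ of them.

The one-counter automaton guesses a transition $\tau$ at the beginning of each segment. It adds $\alpha$ for each $a$, subtracts $1$ for each $b$, and adds $\gamma$ for each $c$, keeping the sign of the counter in its state. It tests for zero at the end of the segment. Its accepting runs correspond to the same words $u$. ∎

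### 3.2 Languages in $\mathrm{Amb}_k\setminus\mathrm{FU}_{k-1}$

For $k\geq2$, let
$$R_k=A^*(CD^+)^{k-1}CB^*.$$
For $u\in R_k$, let $s(u)$ and $e(u)$ be the positions of its first and last $C$. The interval $[s(u),e(u)]$ is the *window* of $u$.

**Lemma 3.** *If $u,u'\in R_k$ are distinct and compatible, then $s(u)\neq s(u')$ and $s(u')\leq e(u)+1$. Moreover, $\omega(R_k)\leq k$.*

**Proof.** Compatible words agree on the intersection of their windows, since only $C$ and $D$ occur there. If the two windows start together, they also end together, at the $k$-th $C$. Then $u=u'$.

If $s(u')>e(u)+1$, then position $e(u)+1$ carries $B$ in $u$ and $A$ in $u'$. This is impossible.

Now let $U$ be a clique, and let $u\in U$ have the smallest start. Each member of $U$ starts either at one of the $k$ positions where $u$ carries $C$, or at $e(u)+1$. The starts $e(u)$ and $e(u)+1$ cannot both occur. Indeed, at position $e(u)+1$, the first of the two words would carry $D$ (because $k\ge2$) and the second would carry $C$. Hence $|U|\leq k$. ∎

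Ramsey's theorem [16] states that, for all $k,m,r$, every $m$-colouring of the $k$-element subsets of a large enough finite set is constant on the $k$-element subsets of some $r$-element set.

**Lemma 4.** *For every $m$ there is an $N$ such that every $m$-colouring of $R_k\cap\Lambda^N$ has a monochromatic clique of size $k$.*

**Proof.** Let $I$ be a set of $k$ even positions in $\{1,\dots,N\}$. There is a unique word $u_I\in R_k\cap\Lambda^N$ whose letters $C$ occupy the positions of $I$. Give $I$ the colour of $u_I$.

For $N$ large enough, there are even positions $n_1<\dots<n_{2k-1}$ all of whose $k$-element subsets have the same colour. Consider the $k$ words $u_I$ with
$$I=\{n_i,n_{i+1},\dots,n_{i+k-1}\},\qquad 1\leq i\leq k.$$
In these words, $A$ occurs only before position $n_k$, and $B$ only after it. The letter $C$ occurs only at the positions $n_1,\dots,n_{2k-1}$, and $D$ never occurs there. So the words are pairwise compatible. ∎

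### 3.3 Bounded languages defined by a graph

When $R$ is finite, $L(R)$ and $L'(R)$ are *bounded*, that is, contained in a product $w_1^*\cdots w_n^*$. Every finite graph arises in this way.

**Lemma 5.** *Every nonempty finite graph $H$ is isomorphic to some $R_H\subseteq\Lambda^N$.*

**Proof.** We define one word for each vertex. For each vertex $g$, create a position where the word of $g$ carries $A$ and all other words carry $C$. This makes the words distinct.

For each pair $\{g,g'\}$ of distinct nonadjacent vertices, create a position where the word of $g$ carries $A$, the word of $g'$ carries $B$, and all other words carry $C$. Two distinct words are then compatible exactly when their vertices are adjacent. ∎

## 4 From Finite Union to Colouring

In this section, $R$ is a nonempty subset of $\Lambda^N$. The words of $R$ play the part of the coordinates of the product automaton in [10, §5].

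**Definition 1.** Let $G$ be a vector grammar that generates a subset of $V(R)$. The set of *victorious coordinates* of a circuit $\theta$ is
$$\operatorname{Vict}(\theta)=\{u\in R\mid \operatorname{weight}(\theta)\in E_u\}.$$
For a tree $t$, $\operatorname{Vict}(t)$ is the set of those $u\in R$ that are victorious on every circuit attached to $t$.

The next lemma is the counterpart of the dominance property of [10].

**Lemma 6.** *For every tree $t$ of $G$, with yield $v$, there is a $u\in\operatorname{Vict}(t)$ such that $v\in E_u$. In particular, $\operatorname{Vict}(t)\neq\varnothing$.*

**Proof.** Suppose not. For each $u\in R$, either $v$ or the weight of some attached circuit lies outside $E_u$. Choose such a vector, and a linear form $\ell_u$ that vanishes on $E_u$ but not on this vector. Let $\theta_1,\dots,\theta_r$ be the circuits so chosen. The polynomial
$$\prod_{u\in R}\ell_u\Bigl(v+\sum_{i=1}^r m_i\operatorname{weight}(\theta_i)\Bigr)$$
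in the variables $m_1,\dots,m_r$ is nonzero, since each factor is nonzero.

For $(m_1,\dots,m_r)\in\mathbb N^r$, the vector in parentheses is the yield of a tree of $G$. It therefore lies in some $E_u$. So the polynomial vanishes on all of $\mathbb N^r$, a contradiction. ∎

**Lemma 7.** *Let $G_1,\dots,G_m$ be vector grammars whose languages have union $V(R)$. There are an integer $M\geq1$ and a map $\kappa:R\to\{1,\dots,m\}$ with the following property. For every $u\in R$ and every $v\in V_u$, the grammar $G_{\kappa(u)}$ has a tree with yield $Mv$ whose only victorious coordinate is $u$.*

**Proof.** *Choice of the constants.* The grammars have finitely many trees in which no nonterminal is repeated along a branch. Let $\lambda$ be a positive integer larger than every entry of the yields of these trees.

Suppose that the entry of index $\xi$ in the yield of a tree $t$ is at least $\lambda$. Then some circuit attached to $t$ has positive weight at $\xi$. Otherwise, we could cut circuits out of $t$ until no repetition remains, without changing this entry.

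Consider each grammar $G_i$, each of its nonterminals $Z$, and each index $\xi$ such that some circuit at $Z$ has positive weight at $\xi$. In each case, *select* one such circuit. Let $M_0\geq1$ be a common multiple of the finitely many positive entries obtained in this way. Set $M=3\lambda M_0$.

*Choice of the colour.* Fix $u\in R$. Let $p\in V_u$ have the free entries $x_j=\lambda M_0$ and $z_j=3\lambda M_0$. Choose $\kappa(u)$ so that $G_{\kappa(u)}$ has a tree $t$ with yield $p$. By Lemma 1 *ii)*, $p$ lies in no $E_{u'}$ with $u'\neq u$. Hence $u\in\operatorname{Vict}(t)$ by Lemma 6.

Let $\xi$ be the index of a free entry. Since $p_\xi\geq\lambda$, there is a selected circuit $\theta_\xi$, attached to $t$, whose weight at $\xi$ is a positive divisor of $M_0$. The weight of $\theta_\xi$ lies in $E_u$, because $u$ is victorious. It has at most two nonzero entries, by Lemma 2 *ii)*. By Lemma 1 *iii)*, all its free entries other than $\xi$ are zero.

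It follows that the weights of the $2N$ circuits $\theta_\xi$ form a basis of $E_u$. Moreover, every vector of $E_u$ whose free entries lie in $M_0\mathbb N$ is a combination of these weights with coefficients in $\mathbb N$.

*Construction of the tree.* Let $v\in V_u$. The vector $Mv-p$ lies in $E_u$, and its free entries lie in $M_0\mathbb N$. By inserting copies of the circuits $\theta_\xi$ into $t$, we obtain a tree $t'$ with yield $Mv$.

All the circuits $\theta_\xi$ are attached to $t'$. So any $u'\in\operatorname{Vict}(t')$ satisfies $E_u\subseteq E_{u'}$. Then $p\in E_{u'}$, which gives $u'=u$. Since $\operatorname{Vict}(t')$ is nonempty by Lemma 6, it equals $\{u\}$. ∎

**Proposition 2.** *Assume that $L$ displays $R$ and that $L=L_1\cup\dots\cup L_m$, where each $L_i$ is an $h$-ambiguous context-free language. Then $R$ has an $m$-colouring in which every monochromatic clique has size at most $h$. In particular,*
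$$\deg(L)\geq\omega(R)\qquad\text{and}\qquad\operatorname{un}(L)\geq\chi(R)$$
*for every context-free language $L$ that displays $R$.*

**Proof.** Let $f$ be a frame with $f^{-1}(L)=V(R)$. By Lemma 2, each $f^{-1}(L_i)$ has an $h$-ambiguous vector grammar $G_i$. The union of these sets is $V(R)$. Take $M$ and $\kappa$ from Lemma 7.

Let $U$ be a nonempty clique on which $\kappa$ has the constant value $i$. By Lemma 1, there is a vector $v\in\bigcap_{u\in U}V_u$. For each $u\in U$, the grammar $G_i$ has a tree with yield $Mv$ whose set of victorious coordinates is $\{u\}$. These trees are pairwise distinct, so $|U|\leq h$.

The two inequalities are the cases $m=1$ and $h=1$. ∎

## 5 The Separation Result

A two-tape finite automaton is called $k$-ambiguous if each *pair* of words labels at most $k$ successful paths. A rational relation is $k$-ambiguous if such an automaton recognizes it. This condition does not bound the number of images of a word, so the decomposition theorem of [18] does not apply.

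**Theorem 1.** *Let $k\geq2$.*

*i) The one-counter language $L(R_k)$ is $k$-ambiguous, and $L'(R_k)$ has a $k$-ambiguous linear grammar. Neither language is a finite union of $(k-1)$-ambiguous context-free languages.*

*ii) Some $k$-ambiguous rational relation between words over two-letter alphabets is not a finite union of $(k-1)$-ambiguous rational relations.*

*In particular, a $2$-ambiguous context-free language need not be a finite union of unambiguous ones.*

**Proof.** *i)* The upper bounds follow from Proposition 1 and Lemma 3. Suppose that one of the two languages is a union of $m$ languages that are $(k-1)$-ambiguous. Take $N$ from Lemma 4. The language displays $R_k\cap\Lambda^N$. By Proposition 2, this graph has an $m$-colouring with no monochromatic clique of size $k$, which contradicts the choice of $N$.

*ii)* Consider the relation
$$\{(w,w')\in\{a,c\}^*\times\{b,\#\}^*\mid w\widetilde{w'}\in L'(R_k)\}.$$
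Read each rule $Z\to wZ'w'$ of (2) as a transition from $Z$ to $Z'$ labelled $(w,\widetilde{w'})$. Take the axiom as the initial state, and the nonterminals that have an $\varepsilon$-rule as the final states. This gives a $k$-ambiguous automaton for the relation.

Conversely, since the two alphabets are disjoint, a $(k-1)$-ambiguous automaton for a subrelation gives a $(k-1)$-ambiguous linear grammar for the corresponding subset of $L'(R_k)$. A decomposition of the relation would therefore contradict *i)*. ∎

The same argument shows that (1) is the only constraint linking the degree and the union number.

**Theorem 2.** *For every nonempty finite graph $H$, there is a bounded linear language $L$ with*
$$\deg(L)=\omega(H)\qquad\text{and}\qquad\operatorname{un}(L)=\chi(H).$$
*The pairs $(\deg(L),\operatorname{un}(L))$ of context-free languages are exactly $(1,1)$ and the pairs $(k,m)$ with $2\leq k\leq m\leq\infty$. Each of them is attained by a linear language.*

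**Proof.** Take $L=L'(R_H)$, with $R_H$ given by Lemma 5. Proposition 2 gives both lower bounds, and Proposition 1 gives $\deg(L)\leq\omega(H)$. Each class $U$ of a proper colouring of $R_H$ has clique number $1$, so $L'(U)$ is unambiguous. Hence $\operatorname{un}(L)\leq\chi(H)$.

By (1), no pair outside the list can occur. A graph with one vertex gives $(1,1)$, and Theorem 1 gives $(k,\infty)$ for finite $k\geq2$. The language $L'(\{A,C\}^+)$ gives $(\infty,\infty)$, since it displays the cliques $\{A,C\}^N$.

Finally, let $2\leq k\leq m<\infty$. By Lemmas 3 and 4, some finite graph $R_k\cap\Lambda^N$ has clique number $k$ and chromatic number greater than $m$. Start from a clique of size $k$ in this graph, and add the other vertices one at a time. The clique number of the induced subgraph remains $k$. Its chromatic number starts at $k$ and increases by at most one at each step, so it takes the value $m$. ∎

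## 6 The Undecidability Result

For finite automata, the decomposition of [10] is effective. For grammars, we show that one can neither recognize the decomposable languages nor bound their number of terms. We use two classical theorems.

Post [15] proved that it is undecidable whether two morphisms $\varphi,\psi:\Delta^*\to\Omega^*$ agree on some nonempty word. Such a word is a *solution*.

Hooper [9] proved that it is undecidable whether a deterministic one-tape Turing machine has an infinite computation starting from some state and some arbitrary infinite tape.

We restate the second theorem in finite terms. Let $\mathcal M$ have the state set $Q$ and the tape alphabet $\Gamma$. A *configuration* is a word of $F=\Gamma^*Q\Gamma^+$. Write $p\vdash p'$ if $\mathcal M$ goes from $p$ to $p'$ in one step without leaving the cells represented in $p$. Let $T(\mathcal M)$ be the supremum of the numbers of steps in chains $p_1\vdash p_2\vdash\cdots$.

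By König's lemma, $\mathcal M$ has an infinite computation if and only if $T(\mathcal M)=\infty$. For a given $N$, the condition $T(\mathcal M)<N$ is decidable, since $N$ steps visit at most $N+1$ cells. So $T(\mathcal M)<\infty$ is semi-decidable, and by Hooper's theorem $T(\mathcal M)=\infty$ is not.

Below, all auxiliary alphabets are disjoint from one another and from $\{a,b,c,\#\}$.

**Lemma 8.** *From $\varphi$ and $\psi$, one can construct a $2$-ambiguous linear grammar with the following properties. If there is no solution, the grammar is unambiguous. If there is a solution, its language has infinite union number.*

**Proof.** Start from the grammar (2) for $L'(R_2)$. For $\tau=(q,X,q')$, let $\eta_\tau=\varphi$ if $X\in\{A,B\}$, and $\eta_\tau=\psi$ otherwise. Replace the rule $Z_\tau\to S_{q'}\#$ by
$$Z_\tau\to W_\tau\#,\qquad W_\tau\to\delta\,W_\tau\,\widetilde{\eta_\tau(\delta)}\ \mid\ \delta\,S_{q'}\,\widetilde{\eta_\tau(\delta)}\qquad(\delta\in\Delta).$$
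Each position $j$ now carries a word $w_j\in\Delta^+$ on the left, and the mirror image of $\varphi(w_j)$ or $\psi(w_j)$ on the right.

A tree is still determined by its yield and its word of types. The words of types of the trees with a given yield form a clique of $R_2$. Hence the grammar is $2$-ambiguous.

If two distinct trees have the same yield, their words of types differ at some position $j$. By compatibility, one of them carries a type of $\{A,B\}$ there, and the other a type of $\{C,D\}$. Then $\varphi(w_j)=\psi(w_j)$, so there is a solution.

Conversely, let $w$ be a solution. Setting $w_j=w$ for all $j$ defines, for each $N$, a frame through which the language displays $R_2\cap\Lambda^N$. The union number is infinite by Proposition 2 and Lemma 4. ∎

In the next construction, two derivations share the verification of a computation, an idea that goes back to Hartmanis [7].

**Lemma 9.** *From $\mathcal M$, one can construct a $2$-ambiguous grammar whose language $L_{\mathcal M}$ has the following properties.*

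*i) If $T(\mathcal M)<\infty$, then $\operatorname{un}(L_{\mathcal M})\leq T(\mathcal M)+1$.*

*ii) If $T(\mathcal M)\geq N\geq 1$, then $L_{\mathcal M}$ displays $R_2\cap\Lambda^N$.*

**Proof.** Consider the languages
$$\mathrm{Step}=\{p\,w\,\widetilde{p'}\,\#\mid p\vdash p',\ w\in K_A\},\qquad \mathrm{Copy}=\{\widetilde p\,\#\,p\mid p\in F\}.$$
Both are deterministic context-free. For the first one, an automaton pushes the successor of $p$, checks $w$ on top of the stack, and then pops against $\widetilde{p'}$. So both languages effectively have unambiguous grammars. Set
$$L_{\mathcal M}=\mathrm{Step}^*\cdot F\,K_C\,(\mathrm{Copy}\,K_D)^+\,\mathrm{Copy}\,K_C\,\widetilde F\,\#\cdot(F\,K_B\,\widetilde F\,\#)^*.\tag{3}$$
Build a grammar that follows this expression, using unambiguous grammars for the factors.

A word of $L_{\mathcal M}$ can be written in a unique way as
$$\prod_{j=1}^N p_j\,a^{x_j}b^{y_j}c^{z_j}\,\widetilde{p'_j}\,\#,\qquad p_j,p'_j\in F.$$
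Its trees correspond bijectively to the words $u\in R_2$ such that $v\in V_u$ and
$$p_j\vdash p'_j\quad\text{for }j<s(u),\qquad\qquad p'_j=p_{j+1}\quad\text{for }s(u)\leq j<e(u).\tag{4}$$
These words form a clique, so the grammar is $2$-ambiguous.

*i)* Write $T=T(\mathcal M)$. Suppose that two distinct words $u,u'$ give trees with the same yield. By Lemma 3, we may assume that $s(u)<s(u')\leq e(u)+1$. Conditions (4) for $u$ and for $u'$ together give a chain
$$p_{s(u)}\vdash p_{s(u)+1}\vdash\cdots\vdash p_{s(u')-1}\vdash p'_{s(u')-1}$$
with $s(u')-s(u)$ steps. So $s(u')-s(u)\leq T$, and the two starts are distinct modulo $T+1$.

For $0\leq r\leq T$, replace $\mathrm{Step}^*$ in (3) by $\mathrm{Step}^r(\mathrm{Step}^{T+1})^*$. This gives $T+1$ unambiguous languages whose union is $L_{\mathcal M}$.

*ii)* Fix a chain $p_1\vdash\cdots\vdash p_{N+1}$ and set $p'_j=p_{j+1}$. Then (4) holds for every $u\in R_2\cap\Lambda^N$. These configurations define the required frame. ∎

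**Theorem 3.** *It is undecidable whether the language of a $2$-ambiguous grammar is a finite union of unambiguous context-free languages, even when the grammar is linear. On $2$-ambiguous grammars, neither this property nor its negation is semi-decidable. Furthermore, no computable function of a $2$-ambiguous grammar bounds the union number of its language whenever that number is finite.*

**Proof.** By Lemma 8, a semi-algorithm for the property would semi-decide that an instance of Post's problem has no solution. This is impossible, and the grammars involved are linear.

By Lemma 9, Proposition 2 and Lemma 4, $\operatorname{un}(L_{\mathcal M})$ is infinite if and only if $T(\mathcal M)$ is infinite. So the negation of the property is not semi-decidable either.

Finally, suppose that there is a computable bound. Given $\mathcal M$, compute its value $\beta$ on the grammar of Lemma 9. Search for an $N$ such that $\chi(R_2\cap\Lambda^N)>\beta$; one exists by Lemma 4. If $N\leq T(\mathcal M)<\infty$, then $\operatorname{un}(L_{\mathcal M})$ is finite and larger than $\beta$, which is excluded. Hence $T(\mathcal M)$ is finite if and only if $T(\mathcal M)<N$. The last condition is decidable, contradicting Hooper's theorem. ∎
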